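# Sharp Poincaré criteria and $L^2$ stability for STFT phase retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rathmair bounded the constant in a Hölder-type stability estimate for STFT phase retrieval by a Poincaré constant. For all his windows and all signals, we determine the optimal constant up to fixed factors and upgrade the estimate to a bi-Lipschitz one. We then turn to the natural $L^2$ norm, in which stability was known only for Hermite windows. For a class of exponentially localised windows we prove a two-sided Poincaré criterion for slowly varying signals and show that stable signals are dense. We also find stable signals for the box, Hann, B-spline and one-sided exponential windows.

## 1. Introduction

Let $n=2d$. For $z=(x,\xi)\in\mathbb R^n$ put
$$T_zu(t)=e^{-\pi i x\cdot\xi}e^{2\pi i\xi\cdot t}u(t-x),\qquad V_gf(z)=\langle f,T_zg\rangle .$$
This is the usual short-time Fourier transform times a unimodular factor, which does not affect the stability problem. Windows $g\in L^2(\mathbb R^d)$ are always normalised by $\|g\|_2=1$. We write $F=V_gf$, $H=V_gh$, $U=V_gu$, and assume $f\neq0$. In minima, $\lambda$ ranges over the unit circle and $c$ over $\mathbb C$.

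For an integrable weight $w$, let $C_P(w)$ be the least constant in
$$\min_c\int|\psi-c|^2w\le C_P(w)\int|\nabla\psi|^2w,\qquad \psi\in C_b^\infty .$$
By truncation and cutoff, this inequality extends to all smooth $\psi$.

Let $R(f),L(f),S(f)\in[0,\infty]$ be the least constants such that, for all $h\in L^2(\mathbb R^d)$,
$$\min_\lambda\|H-\lambda F\|_{\mathcal L}\le R(f)\,\big\||H|^2-|F|^2\big\|_2^{1/2},\tag{1}$$
$$\min_\lambda\big\|(H-\lambda F)(|H|+|F|)\big\|_2\le L(f)\,\big\||H|^2-|F|^2\big\|_2,\tag{2}$$
$$\min_\lambda\|h-\lambda f\|_2\le S(f)\,\big\||H|-|F|\big\|_2 .\tag{3}$$
Here $\|U\|_{\mathcal L}^4=\int\|U\|_{L^2(B_1(z))}^4\,dz$. Estimate (1) is of Hölder type: a perturbation of size $\varepsilon$ is bounded only by $\varepsilon^{1/2}$. Estimates (2) and (3) are bi-Lipschitz, since the reverse inequalities hold with constant 1.

### Known results

Call $g$ *admissible* if $|V_gg(z+\tau)|\le\mu(\tau)|V_gg(z)|$ for some locally bounded $\mu$. Examples are $\exp(t-e^t)$ and $e^{-t}\mathbf 1_{t>0}$. For $d=1$, admissible $g$ and suitable weights $\gamma$, Rathmair [13] proved
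$$R(f)^4\lesssim 1+C_P(w),\qquad w=(|F|^2*\gamma)^2 .\tag{4}$$
He showed that the right side is finite for $f=g=\exp(t-e^t)$. A variant with a cutoff weight in the norm $\mathcal L$ gives him Hölder estimates on compact sets, and a weighted estimate for $f=g=e^{-t}\mathbf 1_{t>0}$.

The earlier Cheeger bounds of Grohs and Rathmair [9] need the Gaussian window and a Sobolev norm of the data. Führ and Getter [7] bound stability constants in reproducing kernel spaces by a kernel Cheeger constant, from below in general and from above for real scalars.

For every window, $S(f)=\infty$ on a dense set of signals [1, 2]. The first pairs $(f,g)$ with $S(f)<\infty$ were found by Bertolini, de Dios Pont, Pineau, Ramos and Taylor [3]: $g$ is a Hermite function and $f$ is a finite combination of Hermite functions. See also [5]. To my knowledge no other windows have been treated. The authors of [3] single out stability in the natural norm, and its extension to general windows, as an important problem.

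### New results

Let $\varphi=2^{d/4}e^{-\pi|t|^2}$, $\mathcal G=V_\varphi$, $q=|\mathcal Gf|^2$ and $m=|V_gg|^2$. Define the nonlocal energy
$$\mathcal E(\theta)=\iint|\theta(z)-\theta(z')|^2\,q(z)q(z')\,m(z-z')\,dz\,dz' .$$
Let $\Lambda(f)$ be the least constant such that $\min_c\int|\theta-c|^2q^2\le\Lambda(f)\,\mathcal E(\theta)$ for all bounded measurable $\theta$.

**Theorem 1.** *Let $d\ge1$ and let $g$ be admissible.*

*(a) For every $f$, with constants depending only on $g$,*
$$R(f)^4\asymp L(f)^2\asymp 1+\Lambda(f).$$

*(b) These quantities are finite whenever $|\mathcal Gf|\le C|V_gg|$ for some $C$. This condition defines a dense subspace of $L^2$ that contains $g$.*

*(c) For every $f$ and every compact $K$, $\ \min_\lambda\|H-\lambda F\|_{L^2(K)}\le C_{f,g,K}\||H|^2-|F|^2\|_2$ for all $h$.*

So $\Lambda(f)<\infty$ is necessary and sufficient for (1), and (1) always implies the Lipschitz estimate (2). By (4), $\Lambda(f)\lesssim1+C_P(w)$. The gain can be infinite: for the one-sided exponential, $C_P(w)=\infty$ for every $f$ (Remark 4).

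For the natural norm, let $Q=[-\frac12,\frac12]^n$ and $W(z)=\int_{z+Q}|F|^2$. Call $f$ *$(A,\beta)$-regular* if
$$W(z)\le Ae^{\beta|z-y|}W(y)\qquad\text{for all }z,y .$$

**Theorem 2.** *Suppose that $V_gg$ decays exponentially and has a bounded zero set.*

*(a) For every $A\ge1$ there is $\beta>0$ such that all $(A,\beta)$-regular $f$ satisfy*
$$S(f)^2\asymp1+C_P(W),$$
*with constants depending only on $g$ and $A$.*

*(b) For all small $\beta$ there is a $(2,\beta)$-regular $f$ with $S(f)\asymp1/\beta$.*

*(c) The set $\{f:S(f)<\infty\}$ is dense in $L^2(\mathbb R^d)$.*

This covers $\exp(t-e^t)$, and indeed every admissible window for which (4) is ever finite (Remark 4). It also covers Gaussians. For $d=1$ it covers all finite combinations of Hermite functions, since $V_gg$ is then a Gaussian times a polynomial with leading part $c|z|^{2N}$.

An *exponential spline* is an exponentially decaying function on $\mathbb R$ with finitely many knots, which on each complementary interval is a finite sum $\sum p_k(t)e^{\lambda_kt}$ with polynomials $p_k$ and $\lambda_k\in\mathbb C$. The box, Hann, Hamming, Blackman, B-spline, and one- and two-sided exponential windows are examples. Put $\check g(t)=g(-t)$.

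**Theorem 3.** *$S(f)<\infty$ in each of the following cases.*

*(a) $g=g_1\otimes\dots\otimes g_d$, each $g_i$ is an exponential spline or a multiple of $\operatorname{sech}\pi t$, and $f=\check g$.*

*(b) $f$ and $g$ are arbitrary nonzero polynomial multiples of $\varphi$.*

Part (b) contains the most general theorem of [3], with a short proof.

The constants in Theorems 2 and 3 come from compactness and are not explicit. We do not characterise $S(f)<\infty$ for signals that are not regular.

## 2. Standard identities

See [8] for background. With $[z,z']=\xi\cdot x'-x\cdot\xi'$ we have $T_z^*=T_{-z}$ and $T_zT_\tau=e^{\pi i[z,\tau]}T_{z+\tau}$. Hence
$$V_g(T_{-z}u)(\tau)=e^{-\pi i[z,\tau]}U(z+\tau)=V_{T_\tau g}u(z).\tag{5}$$
Moyal's identity is the case $\zeta=0$ of
$$\int V_gu(z)\,\overline{V_{g'}v(z)}\,e^{2\pi i[z,\zeta]}\,dz=V_vu(\zeta)\,\overline{V_{g'}g(\zeta)} .\tag{6}$$
In particular $V_g$ is an isometry. The orthogonal projection $\Pi=V_gV_g^*$ onto its range has kernel $\langle T_yg,T_zg\rangle$, of modulus $|V_gg(z-y)|$.

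For a finite sum $K_g(z,z')=\sum_jV_gu_j(z)\overline{V_gv_j(z')}$, put $\Sigma=\sum_jV_{v_j}u_j$. Taking $g'=T_\tau g$ in (6) and using Plancherel gives the identity on which [13] is based:
$$\int|K_g(z,z+\tau)|^2dz=\int|\Sigma(\zeta)|^2\,|V_gg(\zeta+\tau)|^2d\zeta .\tag{7}$$

**Remark 4.** A weight with finite Poincaré constant has an exponential moment (a standard fact, recalled in [13]). So if (4) is finite, then $|F|^2$ has an exponential moment. The marginals of $|F|^2$ are the correlations of $|f|^2$ with $|g|^2$ and of $|\hat f|^2$ with $|\hat g|^2$. Hence $|g|^2$ and $|\hat g|^2$ have exponential moments. It follows that $g$ is a Schwartz function and, by Cauchy–Schwarz, that $V_gg$ decays exponentially. This excludes the one-sided exponential. The same argument with $f=g$ shows that the windows in Theorem 2 are Schwartz functions.

## 3. Proof of Theorem 1

Iterating admissibility gives $m(z+\tau)\le Ce^{C|\tau|}m(z)$. Also $m$ is even and $m(0)=1$. Put $\kappa=|V_\varphi\varphi|=e^{-\pi|z|^2/2}$. Then $\kappa\lesssim m$ and $\kappa^2*m\asymp m$.

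A prime denotes evaluation at $z'$, and in double integrals $m$ means $m(z-z')$. Set
$$\mathcal B(\phi,\psi)=\iint\phi\,\overline{\psi'}\,m .$$
By (6), $m$ is its own symplectic Fourier transform. Since $0\le m\le1$,
$$0\le\mathcal B(\psi,\psi)\le\|\psi\|_2^2 .\tag{8}$$

Apply (7) with the window $\varphi$, integrate against $m(\tau)\,d\tau$, and compare with (7) for $g$ at $\tau=0$. This gives
$$\int|K_g(z,z)|^2dz\asymp\iint|K_\varphi(z,z')|^2\,m .$$
With $a=\mathcal Gf$ and $b=\mathcal Gh$, two special cases are
$$\big\||H|^2-|F|^2\big\|_2^2\asymp\Delta^2:=\iint|b\bar b'-a\bar a'|^2m,\qquad \|U\,V_gv\|_2^2\asymp\mathcal B(|\mathcal Gu|^2,|\mathcal Gv|^2).\tag{9}$$
Next, $\|U\|_{\mathcal L}^4=\iint|U(z)U(z+\tau)|^2(\mathbf 1_{B_1}*\mathbf 1_{B_1})(\tau)\,dz\,d\tau$. So (7) with $\Sigma=V_uu$ gives
$$\|\mathcal Gu\|_4\lesssim\|U\|_4\asymp\|U\|_{\mathcal L}.\tag{10}$$
Since $|H-\lambda F|\le|H|+|F|$, it follows that $R^4\lesssim L^2$. Two more inequalities prove (a).

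**Proof that $L^2\lesssim1+\Lambda$.** This is a continuous analogue of spectral gap arguments for discrete local measurements [6, 10]. Put $r=|b|-|a|$ and $s=|b|+|a|$. Then
$$\tfrac12|rs'+sr'|=\big||b||b'|-|a||a'|\big|\le|b\bar b'-a\bar a'| .$$
Squaring and integrating gives $\mathcal B(r^2,s^2)+\mathcal B(rs,rs)\le2\Delta^2$. By (8),
$$\mathcal B(r^2,s^2)\le2\Delta^2.\tag{11}$$

Choose a measurable unimodular $\theta$ such that $\theta a$ and $b$ have the same argument wherever both are nonzero. Then $|b-\theta a|=|r|$ and
$$|\theta-\theta'||a||a'|=|\theta a\,\overline{\theta'a'}-a\bar a'|\le\big||a||a'|-|b||b'|\big|+|b\bar b'-a\bar a'| .$$
Therefore
$$\mathcal E(\theta)\le4\Delta^2.\tag{12}$$

If $\lambda$ is a unimodular number nearest to $c$, then $|\theta-\lambda|\le2|\theta-c|$. So some $\lambda$ satisfies $\int|\theta-\lambda|^2q^2\le4\Lambda\,\mathcal E(\theta)$. Expanding the square in $\mathcal E(\theta-\lambda)$ and using (8),
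$$\mathcal B(|\theta-\lambda|^2q,q)=\tfrac12\mathcal E(\theta)+\mathcal B\big((\theta-\lambda)q,(\theta-\lambda)q\big)\le(\tfrac12+4\Lambda)\,\mathcal E(\theta).$$
We have $|b-\lambda a|\le|r|+|\theta-\lambda||a|$ and $q\le s^2\le8q+2r^2$. By (9), (11) and (12),
$$\begin{aligned}\|(H-\lambda F)(|H|+|F|)\|_2^2&\lesssim\mathcal B(|b-\lambda a|^2,s^2)\\&\le18\,\mathcal B(r^2,s^2)+16\,\mathcal B(|\theta-\lambda|^2q,q)\lesssim(1+\Lambda)\Delta^2 .\end{aligned}$$

**Proof that $1+\Lambda\lesssim R^4$.** Taking $h=0$ shows $R\gtrsim1$. Now let $\theta$ be any measurable unimodular function, and take $h=\mathcal G^*(\theta a)$.

The projection $\mathcal G\mathcal G^*$ fixes $a$, maps $\theta a$ to $b$, and has a kernel of modulus $\kappa(z-y)$. So $|b\bar b'-a\bar a'|$ is at most the convolution of $|\theta-\theta'||a||a'|$ with $\kappa\otimes\kappa$. Minkowski's inequality and the bound on translates of $m$ give $\Delta^2\lesssim\mathcal E(\theta)$. By (1), (9) and (10), some $\lambda$ satisfies
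$$\|b-\lambda a\|_4^4\lesssim R^4\mathcal E(\theta).$$

Also $|b-\theta a|(z)\le\int\kappa(z-z')|\theta'-\theta||a'|\,dz'$. Cauchy–Schwarz and $\kappa\lesssim m$ give $\int q|b-\theta a|^2\lesssim\mathcal E(\theta)$. Now
$$|\theta-\lambda||a|\le|b-\lambda a|+\min\{|b-\theta a|,2|a|\},$$
and the fourth power of the minimum is at most $4q|b-\theta a|^2$. With $d\nu=q^2dz$ we obtain
$$\min_\lambda\int|\theta-\lambda|^4d\nu\lesssim R^4\mathcal E(\theta)\qquad\text{whenever }|\theta|=1.\tag{13}$$

We finish with Maz'ya's truncation method [11]. Let $\psi\ge0$ be bounded and vanish on a set carrying at least half of the finite measure $\nu$. For $j\in\mathbb Z$ put
$$\psi_j=\min\{(\psi-2^j)_+,2^j\},\qquad\theta_j=\exp(\pi i2^{-j}\psi_j).$$
Then $\theta_j=1$ on $\{\psi=0\}$ and $\theta_j=-1$ on $\{\psi\ge2^{j+1}\}$. Since $\max|1\pm\lambda|\ge1$, (13) gives
$$4^j\,\nu(\psi\ge2^{j+1})\lesssim R^4\mathcal E(\psi_j).$$
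We have $\sum_j|\psi_j-\psi_j'|=|\psi-\psi'|$, so $\sum_j\mathcal E(\psi_j)\le\mathcal E(\psi)$. Summing over $j$ gives $\int\psi^2d\nu\lesssim R^4\mathcal E(\psi)$.

For real bounded $\psi$ with $\nu$-median $c$, apply this to $(\psi-c)_\pm$. For complex $\psi$, treat real and imaginary parts separately. This proves (a).

**Proof of (b).** Fix a ball $E$ on which $q$ is bounded below by a positive constant. For $z'\in E$ we have $m(z-z')\gtrsim_f m(z)$. Restricting the integral defining $\mathcal E(\theta)$ to $z'\in E$, we find $z_0\in E$ with
$$\int|\theta-\theta(z_0)|^2q\,m\lesssim_f\mathcal E(\theta).\tag{14}$$
So $q\lesssim m$ implies $\Lambda(f)<\infty$. The condition $q\lesssim m$ holds on the dense span of the functions $T_z\varphi$.

For $f=g$, identity (7) with the window $\varphi$ gives
$$\int q(z)q(z+\tau)\,dz=(\kappa^2*m)(\tau)\lesssim m(\tau).$$
Hence $\int_{E+\tau}q\lesssim m(\tau)$. By the reproducing formula and Cauchy–Schwarz,
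$$q(z)\lesssim(q*\kappa)(z)\lesssim\int m(\tau)\sup_{y\in E}\kappa(z-\tau-y)\,d\tau\lesssim m(z).$$

**Proof of (c).** Take $r$ and $\theta$ as in (11) and (12). Restricting to $z'\in E$ gives $\int r^2m\lesssim_f\mathcal B(r^2,q)\le2\Delta^2$. With $\lambda=\theta(z_0)$, (14) then gives $\int|b-\lambda a|^2m\lesssim_f\Delta^2$. By (9), for each $y$,
$$\|(H-\lambda F)\,V_gT_y\varphi\|_2^2\lesssim_y\int|b-\lambda a|^2m\lesssim_f\Delta^2 .$$
Finitely many of the continuous functions $V_gT_y\varphi$ have no common zero on $K$. This proves (c). ∎

## 4. Instabilities escape to infinity

Call nonzero $u_j\in L^2$ an *escaping sequence* for $f$ if
$$u_j/\|u_j\|_2\rightharpoonup0\quad\text{and}\quad\big\||F+U_j|-|F|\big\|_2=o(\|u_j\|_2).$$
Then $U_j/\|u_j\|_2\to0$ pointwise and boundedly, hence in $L^2_{\rm loc}$. The first half of the next proof is the local reduction of [3].

**Lemma 5.** *Assume the following two uniqueness properties.*

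*(U1) If $|H|=|F|$, then $h\in\mathbb Cf$.*

*(U2) If $\operatorname{Re}(U\bar F)=0$, and $U=0$ a.e. on $\{F=0\}$, then $u\in\mathbb Cf$.*

*If $S(f)=\infty$, then $f$ has an escaping sequence.*

*Proof.* Choose $h_j$ with $\langle h_j,f\rangle\ge0$ such that $u_j=h_j-f$ and $t_j=\|u_j\|_2>0$ satisfy
$$\delta_j:=\||H_j|-|F|\|_2=o(t_j).$$
Since $\delta_j\ge|\|h_j\|_2-\|f\|_2|\ge t_j-2\|f\|_2$, the $t_j$ are bounded. So $\delta_j\to0$ and $\|h_j\|_2\to\|f\|_2$.

Weak convergence implies pointwise convergence of transforms. By Fatou's lemma, every weak limit point $h$ of $(h_j)$ has $|H|=|F|$. By (U1) and $\langle h,f\rangle\ge0$, it equals $f$. Hence $t_j\to0$.

Pass to a subsequence with $u_j/t_j\rightharpoonup u$. Then $(|F+U_j|-|F|)/t_j$ tends to $\operatorname{Re}(U\bar F)/|F|$ where $F\ne0$, and to $|U|$ where $F=0$. By Fatou's lemma and (U2), $u=cf$ with $\operatorname{Re}c=0$. But $\langle u,f\rangle$ is real, so $u=0$. ∎

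Both (U1) and (U2) hold for every $f$ if
$$\operatorname{Re}(V_gu\,\overline{V_gv})\equiv0\ \Longrightarrow\ u,v\text{ are linearly dependent}.\tag{15}$$
For (U1), take $u=h-f$ and $v=h+f$.

**Lemma 6.** *If $V_gg\neq0$ a.e., then (15) holds for $u,v\in L^2$. If $g$ is a Schwartz function and $V_gg$ has a bounded zero set, then (15) holds for all tempered distributions $u,v$.*

*Proof.* Let $k=u\otimes\bar v+v\otimes\bar u$, and let $\Sigma(x,\xi)$ be the Fourier transform in $t$ of $k(t+\frac x2,t-\frac x2)$. Thus $\Sigma=V_vu+V_uv$. The hypothesis of (15) and identity (6) give $\Sigma\,\overline{V_gg}=0$. For Schwartz $g$, (6) extends to tempered $u,v$ by approximation.

Suppose $u,v$ are independent. Choose $\phi\in C_c^\infty$ with $\langle\phi,v\rangle=1$ and $\langle\phi,u\rangle=0$. The operator with kernel $k$ maps $\phi$ to $u$.

In the first case $k=0$, so $u=0$, a contradiction. In the second case $\Sigma$ has compact support, so $k$ is supported within a bounded distance of the diagonal. Thus $u$ has compact support. Since $V_{\hat g}\hat u$ is a rotation of $V_gu$, the same argument applies to $\hat u,\hat v,\hat g$. So $\hat u$ has compact support too, and again $u=0$. ∎

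## 5. Proof of Theorem 2

Let $|V_gg(z)|\lesssim e^{-\alpha|z|}$ with $0<\alpha\le1$. Let $f$ be $(A,\beta)$-regular with $\beta\le\alpha/2$. Implicit constants depend only on $g$ and $A$, and not on $\beta$.

The formula $F=\Pi F$ and regularity give
$$|F|^2\lesssim|F|^2*e^{-\alpha|\cdot|}\asymp W*e^{-\alpha|\cdot|}\lesssim W.\tag{16}$$
Integrating along segments gives, for smooth $\psi$,
$$\int|\psi(y+\tau)-\psi(y)|^2W(y)\,dy\le A|\tau|^2e^{\beta|\tau|}\int|\nabla\psi|^2W.\tag{17}$$
Define
$$D=\frac{\big||H|^2-|F|^2\big|}{|H|+|F|+\sqrt W},\qquad e(z)=\min_c\|H-cF\|_{L^2(z+2Q)},\qquad\rho(z)=\frac{e^{-\beta|z|}}{(1+|z|)^{n+3}} .$$
Note that $D\le||H|-|F||$. Write $\|U\|_\omega^2=\int|U|^2\omega$.

**Step 1: unimodular constants.** For $\omega=1$ and $\omega=\rho$,
$$\min_\lambda\|H-\lambda F\|_\omega\lesssim\min_c\|H-cF\|_\omega+\|D\|_\omega.\tag{18}$$
Indeed $\int W\omega\asymp\|F\|_\omega^2$. So for a small fixed $\eta>0$, the set $E=\{|F|^2\ge\eta W\}$ carries half of $\|F\|_\omega^2$. On $E$ we have $||H|-|F||\lesssim D$. Hence
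$$\big||c|-1\big|\,\|F\|_\omega\lesssim\|(|cF|-|F|)\mathbf 1_E\|_\omega\lesssim\|H-cF\|_\omega+\|D\|_\omega .$$
Taking $\lambda$ nearest to $c$ proves (18).

**Step 2: local rigidity.** *For every $\varepsilon>0$ there are $\beta\in(0,\alpha/2]$ and $M$, depending only on $g,A,\varepsilon$, such that for all $(A,\beta)$-regular $f$, all $h$ and all $z$,*
$$e(z)^2\le M\|D\|^2_{\rho(\cdot-z)}+\varepsilon\min_c\|H-cF\|^2_{\rho(\cdot-z)}.\tag{19}$$

By (5) we may take $z=0$. If the claim fails, there are counterexamples $f_j,h_j$ with $\beta_j\to0$ and $M_j\to\infty$. Scale each pair so that $e_j(0)=1$. Then $\|D_j\|_{\rho_j}\to0$. By (18), after multiplying $h_j$ by a unimodular constant, the functions $U_j=H_j-F_j$ have bounded norms $\|U_j\|_{\rho_j}$.

Put $t_j=W_j(0)^{1/2}$ and $G_j=F_j/t_j$. Then $\|G_j\|_{L^2(Q)}=1$, and by (16),
$$|G_j|^2\lesssim W_j/t_j^2\le Ae^{\beta_j|z|}.$$
So the norms $\|G_j\|_{\rho_j}$ are bounded too.

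Since $\rho_j\gtrsim e^{-\alpha|z|}$, we may pass to weak limits $U,G$ in $L^2(e^{-\alpha|z|})$. The maps $Y\mapsto\Pi Y(z)$ are bounded functionals on this space, locally uniformly in $z$. As $\Pi U_j=U_j$ and $\Pi G_j=G_j$, both sequences converge pointwise and locally boundedly. Thus $\Pi U=U$, $\Pi G=G$ and $G\ne0$.

By Fatou's lemma, $U,G\in L^2((1+|z|)^{-n-3})$. They are therefore the transforms of the tempered distributions $\int U(y)T_yg\,dy$ and $\int G(y)T_yg\,dy$.

On each compact set, with a constant independent of $j$,
$$\big||U_j|^2+2t_j\operatorname{Re}(U_j\bar G_j)\big|=D_j\big(|H_j|+|F_j|+\sqrt{W_j}\big)\le C(1+t_j)D_j .$$
Divide by $1+t_j$, and pass to a subsequence with $1/(1+t_j)\to s\in[0,1]$. We get
$$\operatorname{Re}\Big(U\,\overline{sU+2(1-s)G}\Big)\equiv0 .$$
If $s=1$, then $U=0$. If $s<1$, Lemma 6 shows that $U$ and $G$ are linearly dependent. In both cases $U=cG$ for some $c$. Then
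$$1=e_j(0)\le\|U_j-cG_j\|_{L^2(2Q)}\to0,$$
a contradiction.

**Step 3: the upper bound.** Fix a smooth $\phi$ with $\mathbf 1_Q\le\phi\le\mathbf 1_{2Q}$, and define the smooth function
$$\theta=\frac{(H\bar F)*\phi}{|F|^2*\phi}.$$
Fix $z$, and let $c_z$ attain $e(z)$. Then $\theta-c_z$ is a quotient with the same denominator and with numerator $((H-c_zF)\bar F)*\phi$. At $z$, this numerator and its gradient are $O(e(z)\sqrt{W(z)})$. The denominator is at least $W(z)$, and its gradient is $O(W(z))$. Hence
$$\big(|\theta(z)-c_z|^2+|\nabla\theta(z)|^2\big)W(z)\lesssim e(z)^2.\tag{20}$$
Consequently, for all $y$ and $c$,
$$\|H-cF\|_{L^2(y+Q)}^2\lesssim e(y)^2+|\theta(y)-c|^2W(y).\tag{21}$$

Take $c=\theta(z)$ in (21), multiply by $\rho(y-z)$, and integrate in $y$ and $z$. We have $\rho*\mathbf 1_Q\asymp\rho$ and $\int(1+|\tau|^2e^{\beta|\tau|})\rho(\tau)\,d\tau\lesssim1$. So (17) and (20) give
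$$\int\min_c\|H-cF\|_{\rho(\cdot-z)}^2\,dz\le C_1\int e^2,$$
with $C_1$ independent of $\beta$.

Now fix $\beta$ and $M$ by Step 2 with $\varepsilon=1/(2C_1)$, and integrate (19) in $z$. Since $\int e^2\le2^n\|H\|_2^2<\infty$, the last term can be absorbed. This gives $\int e^2\lesssim\|D\|_2^2$.

Finally, integrate (21) in $y$, apply the Poincaré inequality to $\theta$, and use (20) and (18):
$$\min_\lambda\|H-\lambda F\|_2^2\lesssim(1+C_P(W))\,\|D\|_2^2.\tag{22}$$
In particular $S(f)^2\lesssim1+C_P(W)$.

**Step 4: the lower bound.** Let $\psi\in C_b^\infty$ be real, and put $I=\int|\nabla\psi|^2W$. Let $U=\Pi(\psi F)$ and $Y=U-\psi F$. Then
$$|Y(z)|\lesssim\int e^{-\alpha|z-y|}|\psi(y)-\psi(z)||F(y)|\,dy .$$
By Cauchy–Schwarz, (16) and (17), $\|Y\|_2^2\lesssim I$.

For $t>0$ take $H=F+itU=(1+it\psi)F+itY$. Then
$$\||H|-|F|\|_2\le t\|Y\|_2+O(t^2),\qquad\min_\lambda\|H-\lambda F\|_2\ge t\min_c\|U-cF\|_2 .$$
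Letting $t\to0$, we find $c$ with $\|(\psi-c)F\|_2\le(1+S(f))\|Y\|_2$. By (16) and (17),
$$\int|\psi-c|^2W=\int_Q\int|\psi(y+\tau)-c|^2|F(y)|^2dy\,d\tau\lesssim(1+S(f))^2I .$$
Taking $h=0$ shows $S(f)\ge1$. Hence $1+C_P(W)\lesssim S(f)^2$, and (a) is proved.

**Proof of (b).** Let $P=V_g\big(\sum_{k\in\mathbb Z^d}\delta_k\big)$, so that
$$|P(x,\xi)|=\Big|\sum_k\overline{g(k-x)}\,e^{-2\pi ik\cdot\xi}\Big| .$$
This function is bounded and $\mathbb Z^n$-periodic, and $\int_{z+Q}|P|^2=1$ by Parseval. The inversion formula for tempered distributions gives $\Pi P=P$.

Put $p_\beta(z)=e^{-\beta|z|/2}$ and $F_\beta=\Pi(p_\beta P)\in V_g(L^2)$. Then
$$|F_\beta-p_\beta P|(z)\lesssim\int e^{-\alpha|z-y|}|p_\beta(y)-p_\beta(z)|\,dy\lesssim\beta\,p_\beta(z).$$
So the associated weight is $W_\beta=(1+O(\beta))e^{-\beta|z|}$, and the signal $f_\beta$ is $(2,\beta)$-regular for small $\beta$.

Integrable log-concave weights have finite Poincaré constants [4]. By scaling, $C_P(W_\beta)\asymp\beta^{-2}$. Regularity persists when $\beta$ is increased, so (a) applies with $A=2$.

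**Proof of (c).** Fix a small $\beta$. Let $f_1$ be any nonzero multiple of $f_\beta$, with weight $W_1$. Let $f_0$ lie in the span of the functions $T_zg$. The signals $f=f_0+f_1$ are dense in $L^2$. Constants may now depend on $f_0$ and $f_1$.

Since $|F_0|\lesssim e^{-\alpha|z|}$, the function $\sigma=|F_0|/\sqrt{W_1}$ is bounded and tends to $0$ at infinity. In particular $f\neq0$. For any $u\in L^2$,
$$|F_1+U|^2-|F_1|^2=|F+U|^2-|F|^2-2\operatorname{Re}(U\bar F_0),$$
and $|F+U|+|F|\lesssim|F_1+U|+|F_1|+\sqrt{W_1}$. So (22), applied to the pair $f_1,f_1+u$, gives
$$\min_c\|u-cf_1\|_2\lesssim\||F+U|-|F|\|_2+\|\sigma U\|_2 .$$
Along an escaping sequence for $f$, the left side would be $(1-o(1))\|u_j\|_2$ and the right side $o(\|u_j\|_2)$. So no such sequence exists, and Lemmas 5 and 6 give $S(f)<\infty$. ∎

## 6. Proof of Theorem 3

By (5), near a distant point $z$ a transform $U(z+\tau)$ oscillates, on average, like $e^{\pi i[z,\tau]}$. We show that $|F+U|$ detects this oscillation. A related high-frequency effect on circles is used in [3].

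Cubes are axis-parallel. Call $F$ *tame* if there is $\eta\in(0,1)$ such that every cube of side $r\le1$ contains a cube $I$ of side at least $\eta r$ on which one of the following holds:

1. $F$ takes values in a closed sector with vertex $0$ and opening $\pi/2$.
2. $F$ is real, and $|F|\ge\eta\sup_I|F|$ on at least half of $I$.

**Proposition 7.** *Let $g\in L^2$ be any window. If $F$ is tame, then $f$ has no escaping sequence.*

*Proof.* We claim that there is $\varepsilon_0=\varepsilon_0(\eta,n)>0$ with the following property. For every $r\le1$ there is $N$ such that, for $|z|\ge N$ and all $c\in\mathbb C$,
$$r^{-n}\int_{rQ}\Big(\big|F(z+\tau)+ce^{\pi i[z,\tau]}\big|-|F(z+\tau)|\Big)^2d\tau\ge\varepsilon_0^2|c|^2.\tag{23}$$

Tameness is invariant under multiplication of $F$ by positive constants, so assume $|c|=1$. Write $ce^{\pi i[z,\tau]}=e^{i\vartheta}$, and let $I\subset z+rQ$ be the cube given by tameness. The phase $\vartheta$ is affine in $\tau$, with gradient of length $\pi|z|$. So the proportion of $I$ on which $e^{i\vartheta}$ lies in a given arc equals the normalised length of that arc, up to an error $O(1/(\eta r|z|))$. Moreover
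$$X:=\big||F+e^{i\vartheta}|-|F|\big|\ge\frac{|1+2\operatorname{Re}(Fe^{-i\vartheta})|}{1+2|F|}.$$

- In case 1, $X\ge\frac12$ wherever $\vartheta$ is within $\pi/12$ of the axis of the sector.
- In case 2 with $\sup_I|F|\ge4/\eta$, we have $|F|\ge4$ on half of $I$, and $|\cos\vartheta|\ge\frac12$ on a proportion $\frac23-o(1)$. Both hold on a proportion at least $\frac16-o(1)$, and there $X\ge\frac13$.
- In case 2 with $\sup_I|F|<4/\eta$, we have $X\ge\eta/18$ wherever $|\cos\vartheta|\le\eta/16$.

This proves (23).

Choose $r$ so that $\|T_\tau g-g\|_2\le\varepsilon_0/2$ for $\tau\in rQ$. For such $\tau$, (5) and Moyal's identity give
$$\int\big|U(z+\tau)-e^{\pi i[z,\tau]}U(z)\big|^2dz\le\tfrac14\varepsilon_0^2\|u\|_2^2 .$$
Write
$$\||F+U|-|F|\|_2^2=\int r^{-n}\int_{rQ}\big(|F+U|-|F|\big)^2(z+\tau)\,d\tau\,dz .$$
Replace $U(z+\tau)$ by $e^{\pi i[z,\tau]}U(z)$, and apply (23) with $c=U(z)$. The triangle inequality gives
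$$\||F+U|-|F|\|_2\ge\varepsilon_0\|U\|_{L^2(|z|\ge N)}-\tfrac12\varepsilon_0\|u\|_2 .$$
Along an escaping sequence the right side would be $(\varepsilon_0/2-o(1))\|u_j\|_2$, which is impossible. ∎

**Proof of Theorem 3(b).** Here $F=P(z)e^{-\pi|z|^2/2}$ for a nonzero polynomial $P$. On any cube of side $r$ we have $\sup|\nabla P|\le Cr^{-1}\sup|P|$, with $C$ depending only on $n$ and $\deg P$. Let $z_0$ maximise $|P|$ on the cube. On a subcube of side $\eta r$ containing $z_0$ we then have $|P-P(z_0)|\le|P(z_0)|/2$. So case 1 holds and $F$ is tame.

The function $V_gg$ has the same form, so it is nonzero a.e. Lemmas 5 and 6 and Proposition 7 finish the proof. ∎

For part (a), $V_gg$ may vanish on large sets. The choice $f=\check g$ compensates for this.

**Lemma 8.** *Let $g\in L^2$ be any window and $f=\check g$. Then $F$ is real, and (U1) and (U2) hold.*

*Proof.* Reflection conjugates $T_z$ to $T_{-z}=T_z^*$. Hence $\overline{V_gu}=V_{\check u}\check g$. So $F$ is real, and Moyal's identity gives
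$$\int U^2=\langle V_gu,V_{\check u}\check g\rangle=\langle u,f\rangle^2 .$$
Under the hypothesis of (U2), $U$ is purely imaginary a.e. Then $|\langle u,f\rangle|=\|u\|_2$, so $u\in\mathbb Cf$.

If $|H|=|F|$, then $\|h\|_2=1$, and (6) gives $V_hh=V_ff$ wherever $V_gg\ne0$. Since $V_ff=\overline{V_gg}$, this holds wherever $V_ff\neq0$. Therefore
$$|\langle h,f\rangle|^2=\langle V_hh,V_ff\rangle=\|V_ff\|_2^2=1,$$
and $h\in\mathbb Cf$. ∎

**Proof of Theorem 3(a).** By Lemmas 5 and 8 and Proposition 7, it suffices to show that $F$ is tame.

We use the Turán–Nazarov inequality [12]. Let $p(t)=\sum_kp_k(t)e^{\lambda_kt}$ have order $\sum_k(1+\deg p_k)\le N$. If $E$ is a subset of positive measure of an interval $\Gamma$, then
$$\sup_\Gamma|p|\le e^{|\Gamma|\max|\operatorname{Re}\lambda_k|}\big(C|\Gamma|/|E|\big)^{N-1}\sup_E|p|,\tag{24}$$
with $C$ absolute. It is stated in [12] for constant $p_k$, and the general case follows by letting exponents coalesce.

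First let $d=1$ and let $g$ be an exponential spline. Then $|F|=|J|$, where
$$J(x,\xi)=\int f(t)\,\overline{g(t-x)}\,e^{-2\pi i\xi t}dt .$$

*Dependence on $x$.* The function $J(\cdot,\xi)$ is the convolution of $f(t)e^{-2\pi i\xi t}$ with $\overline{g(-t)}$. Choose nonzero polynomials $P_1,P_2$ such that $P_1(\partial)f$ and $P_2(\partial)\overline{g(-\cdot)}$ have finite supports $Z_1,Z_2$. Then $P_1(\partial+2\pi i\xi)P_2(\partial)J(\cdot,\xi)$ is supported in $Z_1+Z_2$. On any interval avoiding this finite set, $J(\cdot,\xi)$ is therefore an exponential polynomial. Its order and the real parts of its exponents are bounded uniformly in $\xi$.

*Dependence on $\xi$.* The function $t\mapsto f(t)\overline{g(t-x)}$ has a bounded number of knots. Its pieces are annihilated by one nonzero operator $P_3(\partial)$, independent of $x$. Applying $P_3(\partial)$ leaves only derivatives of Dirac masses at the knots, of order less than $\deg P_3$. So $P_3(2\pi i\xi)J(x,\xi)$ is an exponential polynomial in $\xi$ of bounded order, with imaginary exponents.

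Fix a sufficiently small $c_0>0$. Every square of side $r\le1$ contains a square $I=I_1\times I_2$ of side $\ell=c_0r$ such that $I_1$ avoids $Z_1+Z_2$, and $I_2$ has distance at least $\ell$ from all complex zeros of $\xi\mapsto P_3(2\pi i\xi)$. Then $|P_3(2\pi i\xi)|$ varies by a bounded factor on $I_2$. By (24), for every $\delta>0$ there is $C_\delta$ such that
$$\sup_\Gamma|F|\le C_\delta\sup_E|F|\tag{25}$$
for every horizontal or vertical segment $\Gamma$ across $I$ and every $E\subset\Gamma$ with $|E|\ge\delta\ell$.

If $g$ is a multiple of $\operatorname{sech}\pi t$, the classical integral
$$\int_{\mathbb R}\frac{\cos as}{\cosh s+\cosh b}\,ds=\frac{2\pi\sin ab}{\sinh \pi a\,\sinh b}$$
shows that $F$ is a multiple of $\sin(\pi x\xi)/(\sinh\pi x\,\sinh\pi\xi)$. Choose $I$ at distance at least $\ell$ from both axes. The denominator then varies by a bounded factor on $I$, so (24) again gives (25).

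Now let $E\subset I$ have area at least $2\delta\ell^2$. By Fubini, the set of $\xi$ for which the horizontal section of $E$ has length at least $\delta\ell$ has measure at least $\delta\ell$. Applying (25) horizontally and then vertically gives $\sup_I|F|\le C_\delta^2\sup_E|F|$. Consequently
$$|F|\ge\tfrac12C_\delta^{-2}\sup_I|F|$$
outside a subset of $I$ of proportion at most $2\delta$.

In dimension $d$, $F$ is a product of $d$ such functions of the variables $(x_i,\xi_i)$. Use the same $c_0$ for all factors, take $\delta=1/(4d)$, and let $I$ be the product of the $d$ squares. The exceptional sets cover at most half of $I$, and $F$ is real by Lemma 8. So case 2 holds and $F$ is tame. ∎
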